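\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\am}{\alpha_{\mathrm{am}}}

\begin{document}

\title{Spectral inequalities for boundary representations without cocompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer proved a sharp Haagerup-type inequality for the boundary representations $\pi_s$, $0\le s\le1$, of a group acting cocompactly on a strongly hyperbolic space. We treat every non-elementary discrete group of isometries of a hyperbolic space of bounded geometry, every quasi-conformal measure and every complex parameter $z$. We bound the best constant from both sides by counting the isometries that almost fix a point. For $\Re z\neq\frac12$ we determine it, up to a bounded factor, as a Poincar\'e series of coefficients of the regular representation. For geometrically finite groups with cusps we compute it for all $z$. In particular, a non-uniform lattice of rank one satisfies Boyer's inequality exactly when $|\Re z-\frac12|>\frac14$.
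\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Around Haagerup's inequality}
Let $\Gamma$ be a discrete group of isometries of a Gromov hyperbolic space $(X,d)$, and let $\lambda$ be its left regular representation. Fix $o\in X$ and a large integer $R$, and put
\[
|\gamma|=d(o,\gamma o),\qquad B_n=\{|\gamma|\le n\},\qquad S_n=\{n\le|\gamma|<n+R\}.
\]
If the action is cocompact, then $\|\lambda(f)\|\le C(1+n)\|f\|_2$ for $f$ supported on $S_n$. This goes back to Haagerup \cite{Haa}, Jolissaint \cite{Jo} and de la Harpe \cite{dlH}. See \cite{BG} for general metrics and \cite{Ni} for sharpness.

Let $\nu$ be a quasi-conformal probability measure of dimension $\alpha>0$ on $\partial X$. For $z\in\mathbb C$, the \emph{boundary representation} $\pi_z$ on $L^2(\partial X,\nu)$ is
\[
\pi_z(\gamma)v(\xi)=\Big(\frac{d\gamma_*\nu}{d\nu}(\xi)\Big)^{z}v(\gamma^{-1}\xi).
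\]
Our subject is the best constant
\[
\cN_z(n)=\sup\big\{\|\pi_z(f)\| : \operatorname{supp}f\subset S_n,\ \|f\|_2\le1\big\},\qquad n\in\mathbb N.
\]
Throughout the paper we write
\[
a=\alpha\,\big|\Re z-\tfrac12\big|.
\]
Boyer \cite[Theorem 1.2]{Bo} considers a cocompact action on a strongly hyperbolic space, with its Patterson--Sullivan measure. He proves that, uniformly for $z\in[0,1]$,
\begin{equation}\label{boyer}
\cN_z(n)\le C\big(1+\omega(n)\big),\qquad\text{where }\ \omega(n)=\sum_{j=0}^{n-1}e^{a(n-2j)},
\end{equation}
and that this is optimal. An $L^p$ version for spherical averages, again in the cocompact case, is in \cite{BP}.

\subsection{From hyperbolic groups to arbitrary discrete groups}
The role of cocompactness is stressed in \cite{Bo}. Non-uniform lattices of rank one have property RD for a word length \cite{CR}, but not for $|\cdot|$; see \cite{Bo0}. Indeed, a lattice of rank one satisfies \eqref{boyer} at $z=\frac12$ if and only if it is uniform \cite[Corollary 1.2]{BBP}. These results determine neither the size of $\cN_{1/2}(n)$ nor the set of parameters for which \eqref{boyer} survives.

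We work under the following standing assumptions. The space $X$ is proper, roughly geodesic and hyperbolic. It has \emph{bounded geometry}: for some $r_0>0$ and every $r$, each ball of radius $r$ is covered by $Q(r)$ balls of radius $r_0$. The group $\Gamma$ is discrete and non-elementary, and $\nu$ is any quasi-conformal measure. Bounded geometry is automatic when $X$ has a cocompact group of isometries. It also holds for Hadamard manifolds of pinched negative curvature and for graphs of bounded degree. We do not assume strong hyperbolicity, Ahlfors regularity or finite generation.

The geometry of the action enters through one function. Let $\cC$ be the union of the rough geodesics from $o$ to the points of $\Gamma o$, and set
\[
F_x=\{\gamma: d(x,\gamma x)\le2r_0\},\qquad M(t)=\max\{\#F_x : x\in\cC,\ d(o,x)\le t\}.
\]

\subsection{Spectral transfer off the unitary axis}
A lemma of Shalom \cite{Sh}, the amenability of the boundary action \cite{Ad,Ka} and a theorem of Kuhn \cite{Ku} allow one to pass between $\pi_{1/2}$ and $\lambda$. Thus, for $\Re z=\frac12$, the number $\cN_z(n)^2$ is comparable to the supremum of $\sum_{S_n}|\langle\lambda(\gamma)v,w\rangle|^2$ over unit vectors $v,w\in\ell^2(\Gamma)$ (see Lemmas \ref{herz} and \ref{tempered}). We show that $\lambda$ also governs the non-unitary representations, through
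\begin{equation}\label{defP}
\cP_a(n)=\sup_{\|v\|_2=\|w\|_2=1}\ \sum_{\gamma\in B_n}|\langle\lambda(\gamma)v,w\rangle|^2\,e^{-2a|\gamma|}.
\end{equation}
If $H<\Gamma$ is amenable, its F\o lner sets give
\begin{equation}\label{folner}
\cP_a(n)\ge\sum_{h\in H\cap B_n}e^{-2a|h|}.
\end{equation}
Poincar\'e series weighted by matrix coefficients were used by Boucher \cite{Bou} to study spectral gaps.

\subsection{Results}
\subsubsection{Spectral inequalities}

\begin{theorem}\label{thmA}
Let $R$ be large enough and let $a_1>0$. There is $C$ such that, for all $n$ and all $z\in\mathbb C$ with $a\le a_1$,
\[
C^{-1}\max_{0\le j\le n/2}e^{a(n-2j)}M(j)^{1/2}\ \le\ \cN_z(n)\ \le\ C\sum_{0\le j\le n/2}e^{a(n-2j)}M(j)^{1/2}.
\]
\end{theorem}

If $M$ is bounded, for instance if $\Gamma$ is cocompact, the upper bound is \eqref{boyer}. In general the two sides may differ by a factor of order $n$. Our main theorem gives the exact order for every group off the unitary axis. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to constant factors.

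\begin{theorem}\label{thmB}
If $\Re z\ne\frac12$, then
\[
\cN_z(n)\asymp e^{an}\,\cP_a(n)^{1/2}.
\]
Moreover,
\begin{equation}\label{explicit}
\max_{0\le j\le n/2}e^{-4aj}M(j)\lesssim\cP_a(n)\lesssim\sum_{0\le j\le n/2}e^{-4aj}M(j).
\end{equation}
The constants do not depend on $n$ or $\Im z$, and are uniform for $a$ in a compact subset of $(0,\infty)$.
\end{theorem}

Let $\am=\limsup_n\frac1n\log\sup_H\#(H\cap B_n)$, where $H$ runs over the amenable subgroups of $\Gamma$.

\begin{coro}\label{threshold}
For every $z\in\mathbb C$,
\[
\limsup_{n\to\infty}\tfrac1n\log\cN_z(n)=\max\{a,\ \am/2\}.
\]
At a given $z$, inequality \eqref{boyer} holds if $2a>\am$ and fails if $2a<\am$. For every $a>0$, the critical value included, it holds if and only if there is $C$ such that $\|\lambda(f)\|\le C\|e^{a|\cdot|}f\|_2$ for all finitely supported $f$.
\end{coro}

\subsubsection{Groups with cusps}
Geometric finiteness is recalled in Definition \ref{gf}.

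\begin{theorem}\label{thmC}
Let $\Gamma$ be geometrically finite with cusp subgroups $P_1,\dots,P_q$, where $q\ge1$. Then, uniformly in $n$ and in $z\in\mathbb C$ with $a\le a_1$,
\[
\cN_z(n)\asymp e^{an}\Big(\sum_{i=1}^q\ \sum_{p\in P_i\cap B_n}e^{-2a|p|}\Big)^{1/2}.
\]
\end{theorem}

\begin{coro}\label{lattices}
Let $X$ be a rank one symmetric space of non-compact type and $\nu$ its visual measure. If $\Gamma$ is a non-uniform lattice, then for fixed $z$ and $n\ge1$,
\[
\cN_z(n)\asymp
\begin{cases}
e^{\alpha n/4}&\text{if }|\Re z-\frac12|<\frac14,\\
\sqrt n\,e^{\alpha n/4}&\text{if }|\Re z-\frac12|=\frac14,\\
e^{an}&\text{if }|\Re z-\frac12|>\frac14.
\end{cases}
\]
The upper bounds hold for every non-elementary discrete group of isometries of $X$.
\end{coro}

\begin{remark}
In view of \eqref{folner} and Theorem \ref{thmC}, one might expect amenable subgroups to realize $\cP_a(n)$ up to a constant for every group. Proposition \ref{example} shows that they do not. For an arbitrary group we do not claim an exact formula in terms of $M$ alone: our bounds in $M$ are within a factor $O(\sqrt n)$ of each other for fixed $a>0$, and $O(n)$ for $a=0$.
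\end{remark}

\subsection{Organization of the paper}
Section \ref{sec2} fixes conventions. Section \ref{sec3} discretizes the space and collects the counting lemmas. Section \ref{sec4} compares $\pi_z$ with convolution on a weighted $\ell^2$ space. Theorem \ref{thmA} is proved in Section \ref{sec5}, and Theorem \ref{thmB} and Corollary \ref{threshold} in Section \ref{sec6}. Section \ref{sec7} deals with cusps, and Section \ref{sec8} contains the example just mentioned.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
Constants may depend on $X,\Gamma,o,\nu,R$ and on an upper bound for $a$. In $\lesssim_a$ they may also depend on a positive lower bound for $a$. For real numbers, or for points of $X$, we write $x\approx y$ if their distance is bounded by a constant independent of $a$. We put
\[
\Sigma_k=\{k\le|\gamma|<k+1\},\qquad\|f\|_{(a)}=\|e^{a|\cdot|}f\|_2,\qquad\check f(\gamma)=f(\gamma^{-1}).
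\]
In the proofs, functions on $\Gamma$ are finitely supported.

\subsection{Hyperbolic spaces}
A rough geodesic is a map from an interval to $X$ which distorts distances by at most a fixed additive constant $C_X\ge1$. Any two points of $X$ are joined by one. Write $|x|=d(o,x)$ and $(x,y)=\frac12(|x|+|y|-d(x,y))$. Extend this product to $\overline X=X\cup\partial X$ by lower limits. For some $\delta$, and for any choice of base point,
\begin{equation}\label{hyp}
(x,y)\ge\min\{(x,w),(w,y)\}-\delta\qquad(x,y,w\in\overline X).
\end{equation}
It follows that
\begin{equation}\label{isosceles}
(x,w)>(w,y)+\delta\quad\Longrightarrow\quad|(x,y)-(w,y)|\le\delta.
\end{equation}
We also have
\begin{equation}\label{flip}
(\gamma y,\gamma o)+(y,\gamma^{-1}o)\approx|\gamma|\qquad(y\in\overline X),
\end{equation}
with equality if $y\in X$. Discrete means that $\Gamma$ acts properly. Non-elementary means that it contains two loxodromic elements without a common fixed point.

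\subsection{Quasi-conformal measures}
The assumption on $\nu$ is that it is quasi-invariant and that
\[
c_\gamma(\xi):=\frac{d\gamma_*\nu}{d\nu}(\xi)\asymp e^{\alpha(2(\xi,\gamma o)-|\gamma|)}.
\]
Patterson--Sullivan measures are examples \cite{Co}. Since $\pi_z(\gamma)^*=\pi_{1-\bar z}(\gamma^{-1})$, we have $\cN_z=\cN_{1-\bar z}$. \textbf{From now on $s=\Re z\ge\frac12$}, so that $a=\alpha(s-\frac12)$. We write $\pi=\pi_{1/2}$. The pointwise bound $|\pi_z(f)v|\le\pi_s(|f|)|v|$ reduces all upper estimates to $z=s$ and to non-negative functions.

\section{Discretization and counting}\label{sec3}

\subsection{Discretization of rough geodesics}

\begin{lemma}\label{combing}
There are finite sets $Z_j\subset X$, $j\in\mathbb N$, and points $y(j)\in Z_j$, defined for $y\in\overline X$ and $0\le j\le|y|$, such that:
\begin{enumerate}
\item a ball of radius $r$ contains at most $Q(r)$ points of $Z_j$;
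\item $|y(j)|\approx j\approx(y(j),y)$;
\item for $y\in X$, the point $y(j)$ determines $y(0),\dots,y(j-1)$;
\item the map $\xi\mapsto\xi(j)$ is Borel on $\partial X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_j$ be a maximal subset of $\{x:||x|-j|\le C_X\}$ with mutual distances greater than $2r_0$. This gives (1). Using a rough geodesic to $o$, assign to each point of $Z_{j+1}$ a parent in $Z_j$ at bounded distance. For $y\in X$, choose $y(\lfloor|y|\rfloor)\approx y$ and take successive parents. This gives (3).

For some $\epsilon>0$, every chain in $X$ satisfies $e^{-\epsilon(x_0,x_k)}\le2\sum_ie^{-\epsilon(x_i,x_{i+1})}$ \cite[5.16]{Va}. As $(y(i),y(i+1))\ge i-C$, summing a geometric series gives (2) for $y\in X$.

For $\xi\in\partial X$, apply this to a point $y\in X$ with $(y,\xi)\ge j$. By \eqref{hyp}, some $x\in Z_j$ satisfies $(x,\xi)\ge j-C$. Let $\xi(j)$ be the first such point in a fixed order.
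\end{proof}

We write $\gamma(j)$ for $(\gamma o)(j)$. By \eqref{hyp}, property (2) determines $y(j)$ up to bounded distance, and
\begin{equation}\label{fellow}
(y(j),y')\approx\min\{j,(y,y')\},\qquad y(j)\approx y'(j)\ \text{ if }j\le(y,y')+C.
\end{equation}
Checking (2) for the translated points, we obtain the usual rules for thin triangles:
\begin{align}
\gamma\cdot\gamma^{-1}(j)&\approx\gamma(j')&&\text{if }j+j'\approx|\gamma|,\label{reverse}\\
\gamma\cdot\xi(j)&\approx(\gamma\xi)(j')&&\text{if }j\ge(\xi,\gamma^{-1}o)-C\text{ and }j'\approx j+|\gamma|-2(\xi,\gamma^{-1}o).\label{merge}
\end{align}

\subsection{A counting lemma}

\begin{lemma}\label{count}
For $x,y\in X$, the set $\{\gamma:d(\gamma x,y)\le r\}$ is covered by $Q(r)$ left translates of $F_x$, and has at most $Q(r)\min\{\#F_x,\#F_y\}$ elements. Consequently $\#F_x\asymp\#F_y$ if $x\approx y$, and
\[
\#F_x^2\lesssim\#F_x,\qquad M(t+1)\lesssim M(t),\qquad\#F_{\gamma(j)}\lesssim M(j).
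\]
\end{lemma}

\begin{proof}
Cover the ball of radius $r$ about $y$ by $Q(r)$ balls of radius $r_0$. If $\gamma x$ and $\gamma'x$ lie in the same one, then $\gamma^{-1}\gamma'\in F_x$. Taking inverses exchanges $x$ and $y$. For the last two bounds, note that the points of $\cC$ with $|x|\le t+1$, and the points $\gamma(j)$ with $j\le t$, lie at bounded distance from $\{x\in\cC:|x|\le t\}$.
\end{proof}

Here $F_x^2$ is the product set. Note that $F_x\subset F_x^2\subset B_{2|x|+4r_0}$.

\subsection{A diameter lemma}

\begin{lemma}\label{diameter}
Let $A\subset\Gamma$ be finite, and suppose that there are $x\in X$ and $t$ with $d(x,\gamma o)\approx t$ for all $\gamma\in A$. Let $D$ be the diameter of $Ao$. Then there are $h_1,h_2\in A$ and a partition $A=A_1\sqcup A_2$ such that $D-C\le|h_i^{-1}\gamma|\le D$ for $\gamma\in A_i$.
\end{lemma}

\begin{proof}
Choose $h_1,h_2\in A$ with $d(h_1o,h_2o)=D$. For $\gamma\in A$, inequality \eqref{hyp} with base point $x$ gives $D\le\max_id(h_io,\gamma o)+C$.
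\end{proof}

\section{Boundary representations and the regular representation}\label{sec4}

\subsection{Two comparison lemmas}
The first lemma is a weighted form of Herz's majorization principle; compare \cite[Lemma 2.3]{Sh}.

\begin{lemma}\label{herz}
For $f,\phi\ge0$ on $\Gamma$, we have $\|f*\phi\|_{(a)}\lesssim\|\pi_z(f)\|\,\|\phi\|_{(a)}$.
\end{lemma}

\begin{proof}
Since $\Gamma$ fixes no boundary point, $\nu$ is not a Dirac mass. So there are two sets of positive measure with bounded mutual Gromov products. By \eqref{hyp}, for each $x\in X$ the function $(\cdot,x)$ is at most a fixed constant on one of them. With \eqref{flip}, this gives
\begin{equation}\label{weight}
\|\pi_z(g)\one\|^2=\int c_g(g\eta)^{2s-1}d\nu(\eta)\asymp e^{2a|g|}\int e^{-4a(\eta,g^{-1}o)}d\nu(\eta)\asymp e^{2a|g|}.
\end{equation}

Let $F$ be the union of the supports of $\phi$ and $f*\phi$. As $\partial X$ is compact and metrizable, it has a countable Borel partition into sets $U$ such that any two elements of $F$ either agree on $U$ or map it to disjoint sets. Fix $U$ and let $H$ be its pointwise stabilizer. The vector $e_g=\pi_z(g)\one_U$ depends only on $gH$, and distinct cosets meeting $F$ give orthogonal vectors.

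Put $\bar\phi(gH)=\|\phi\one_{gH}\|_2$ and $v=\sum_{gH}\bar\phi(gH)e_g$. Then $\pi_z(f)v=\sum_{gH}(f*\bar\phi)(gH)e_g$, and $f*\bar\phi\ge\overline{f*\phi}$ by Minkowski's inequality. Hence
\[
\sum_g(f*\phi)(g)^2\|e_g\|^2\le\|\pi_z(f)\|^2\sum_g\phi(g)^2\|e_g\|^2.
\]
Sum over $U$ and apply \eqref{weight}.
\end{proof}

The second lemma expresses the amenability of the boundary action \cite{Ad,Ka,Ku}. We give the standard argument under our assumptions.

\begin{lemma}\label{tempered}
For $\phi\ge0$ on $\Gamma$, we have $\|\pi(\phi)\|\lesssim\|\lambda(\phi)\|$.
\end{lemma}

\begin{proof}
Take a maximal family $(x_i)_{i\in I}$ in $X$ whose orbits are more than $2r_0$ apart. The group $\Gamma$ acts freely on $Y=\Gamma\times I$. Let $Y_r(x)=\{(g,i):d(gx_i,x)\le r\}$. Maximality and Lemma \ref{count} give $\#Y_{4r_0}(x)\gtrsim\#F_x$ and $\#Y_r(x)\le Q(r)^2\#F_x$.

Let $D$ bound the distance in \eqref{merge}, and let $\mu_x$ be the uniform probability on $Y_{4r_0+D}(x)$. If $d(x,x')\le D$, both supports contain $Y_{4r_0}(x)$, so $\langle\sqrt{\mu_x},\sqrt{\mu_{x'}}\rangle\gtrsim1$. Consider the unit vectors
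\[
\theta_\xi=\Big(\frac1L\sum_{j=1}^L\mu_{\xi(j)}\Big)^{1/2}\in\ell^2(Y).
\]
If $L$ is large, \eqref{merge} and the Cauchy--Schwarz inequality give $\langle\gamma\theta_\xi,\theta_{\gamma\xi}\rangle\gtrsim1$ for all $\xi$ and all $\gamma\in\operatorname{supp}\phi$. The constant does not depend on $\phi$.

For $v\ge0$ in $L^2(\nu)$, put $\tilde v(y)=(\int v(\xi)^2\theta_\xi(y)^2d\nu(\xi))^{1/2}$, so that $\|\tilde v\|_2=\|v\|$. For $v,w\ge0$ and $\gamma\in\operatorname{supp}\phi$,
\[
\langle\pi(\gamma)v,w\rangle\lesssim\sum_{y\in Y}\int\pi(\gamma)v(\xi)\,\theta_{\gamma^{-1}\xi}(\gamma^{-1}y)\,w(\xi)\,\theta_\xi(y)\,d\nu(\xi)\le\sum_{y\in Y}\tilde v(\gamma^{-1}y)\tilde w(y).
\]
Sum against $\phi$, and note that $\ell^2(Y)$ is a multiple of $\lambda$.
\end{proof}

\subsection{Changing the radius}
The next lemma fixes how large $R$ must be. Put
\[
\kappa_z(n)=e^{-an}\cN_z(n).
\]

\begin{lemma}\label{radius}
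Let $0\le k\le n$ and $f,\phi\ge0$, with $f$ supported on $\Sigma_k$. Then
\[
\|f*\phi\|_{(a)}+\|\phi*f\|_{(a)}\lesssim\kappa_z(n)\,\|f\|_{(a)}\|\phi\|_{(a)}.
\]
In particular $\kappa_z(n)\gtrsim1$.
\end{lemma}

\begin{proof}
Choose loxodromic elements $h_1,h_2,h_3$ with distinct repelling points. Choose $L$ such that $(h_i^{-p}o,h_{i'}^{-p'}o)\le L-\delta$ for $i\ne i'$ and $p,p'\ge0$. We require $R\ge1+2L+\max_i|h_i|$.

Let $g_i$ be a non-negative power of $h_i$ with $0\le|g_i|-(n-k+2L)\le|h_i|$, and let $W_i=\{\gamma:(g_i^{-1}o,\gamma o)\le L\}$. For $\gamma\in W_i$,
\[
|\gamma|+n-k\le|g_i\gamma|\le|\gamma|+n-k+R-1.
\]
So $f_i=\lambda(g_i)(f\one_{W_i})$ is supported on $S_n$. By \eqref{hyp}, each element of $\Gamma$ lies outside at most one $W_i$. Any two elements therefore lie in a common $W_i$, and $f*\phi\le\sum_i\one_{W_i}\cdot((f\one_{W_i})*\phi)$. Lemma \ref{herz} now gives
\[
e^{a(n-k)}\|f*\phi\|_{(a)}\le\sum_i\|f_i*\phi\|_{(a)}\lesssim\cN_z(n)\|f\|_2\|\phi\|_{(a)}.
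\]
This bounds $f*\phi$. To bound $\phi*f$, apply it to $\check f$ and $\check\phi$.
\end{proof}

By the triangle inequality, the lemma also applies when $f$ is supported on boundedly many $\Sigma_k$ with $k\le n$.

\section{Proof of the uniform spectral inequalities}\label{sec5}

\subsection{The horospherical decomposition}
We decompose the boundary as in \cite{Bo}. For $\gamma\in S_n$ and $0\le j\le n$, let $E_j(\gamma)$ be the set of $\eta\in\partial X$ with $\min\{n,\lfloor(\eta,\gamma^{-1}o)\rfloor\}=j$. By \eqref{flip},
\begin{equation}\label{onE}
(\xi,\gamma o)\approx n-j\quad\text{and}\quad c_\gamma(\xi)\asymp e^{\alpha(n-2j)}\qquad\text{for }\xi\in\gamma E_j(\gamma).
\end{equation}
Given $f\ge0$ supported on $S_n$, put $T_jv=\sum_\gamma f(\gamma)\pi(\gamma)(\one_{E_j(\gamma)}v)$. For $v\ge0$ we have pointwise
\begin{equation}\label{decomp}
\pi_s(f)v\lesssim\sum_{j=0}^ne^{a(n-2j)}T_jv.
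\end{equation}

\begin{lemma}\label{Tj}
We have $\|T_j\|\lesssim M(\min\{j,n-j\})^{1/2}\|f\|_2$.
\end{lemma}

\begin{proof}
For $v,w\ge0$, the Cauchy--Schwarz inequality gives
\[
\langle T_jv,w\rangle^2\le\|f\|_2^2\sum_{\gamma\in S_n}\|\one_{E_j(\gamma)}v\|^2\|\one_{\gamma E_j(\gamma)}w\|^2=\|f\|_2^2\iint v(\eta)^2w(\xi)^2\,\#I(\xi,\eta)\,d\nu\,d\nu,
\]
where $I(\xi,\eta)=\{\gamma\in S_n:\eta\in E_j(\gamma),\ \xi\in\gamma E_j(\gamma)\}$. If $\gamma\in I(\xi,\eta)$, then $\eta(j)\approx\gamma^{-1}(j)$ and $\xi(n-j)\approx\gamma(n-j)$ by \eqref{fellow}. Hence $\gamma\cdot\eta(j)\approx\xi(n-j)$ by \eqref{reverse}. Lemma \ref{count} gives $\#I(\xi,\eta)\lesssim\min\{M(j),M(n-j)\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
The upper bound follows from \eqref{decomp} and Lemma \ref{Tj}, because the bound for an index $j>n/2$ is at most the bound for $n-j$.

For the lower bound we must show that $e^{-2aj}M(j)^{1/2}\lesssim\kappa_z(n)$ for $j\le n/2$. Since $M(t+1)\lesssim M(t)$ and $\kappa_z(n)\gtrsim1$, we may assume that $2j+4r_0\le n$. Let $|x|\le j$. Lemma \ref{diameter} applies to $A=F_x$, with $D\le n$. It gives $h\in F_x$ and $E\subset F_x$ such that $\#E\ge\frac12\#F_x$ and $h^{-1}E$ lies in boundedly many $\Sigma_k$ with $k\le n$. Let $f=\one_{h^{-1}E}$ and $\phi=\one_{F_x^2}$. Then $f*\phi\ge\#E\cdot f$, so Lemmas \ref{radius} and \ref{count} give
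\[
\#F_x\lesssim\kappa_z(n)\|\phi\|_{(a)}\lesssim\kappa_z(n)\,e^{2aj}(\#F_x)^{1/2}.
\]
This is the required bound. \qed

\section{Proof of the exact spectral inequality}\label{sec6}

In this section $a>0$ and $K(n)=\cP_a(n)^{1/2}$. By duality,
\[
K(n)=\sup\{\|\lambda(\phi)\|:\operatorname{supp}\phi\subset B_n,\ \phi\ge0,\ \|\phi\|_{(a)}\le1\}.
\]

\subsection{First estimates}

\begin{lemma}\label{first}
The bounds \eqref{explicit} hold, and $K(n+1)\lesssim_aK(n)$.
\end{lemma}

\begin{proof}
Since $\one_{F_x}*\one_{F_x^2}\ge\#F_x\cdot\one_{F_x}$, we have $\|\lambda(\one_{F_x})\|\gtrsim\#F_x$. So $e^{-2aj}M(j)^{1/2}\lesssim K(n)$ when $2j+4r_0\le n$. This extends to $j\le n/2$, because $K(n)\ge1$ and $M(t+1)\lesssim M(t)$.

Now let $\phi\ge0$ be supported on $\Sigma_k$. Lemma \ref{herz} and Theorem \ref{thmA}, both at $z=\frac12$, give
\begin{equation}\label{regular}
\|\lambda(\phi)\|\lesssim\sum_{j\le k/2}M(j)^{1/2}\,\|\phi\|_2.
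\end{equation}
Thus $\|\lambda(\phi)\|\lesssim q_k\|\phi\|_{(a)}$, where $q_k=\sum_{j\le k/2}e^{-a(k-2j)}\,e^{-2aj}M(j)^{1/2}$. By the inequalities of Cauchy--Schwarz and Young,
\[
K(n)^2\lesssim\sum_{k\le n}q_k^2\lesssim_a\sum_{j\le n/2}e^{-4aj}M(j).
\]
Finally $K(n+1)\le K(n)+C(q_n+q_{n+1})$, and $q_n+q_{n+1}\lesssim_aK(n)$ by the first paragraph.
\end{proof}

\subsection{The lower bound}
We localize the convolution operator, in the spirit of \cite{CTWY}, and translate each piece onto a sphere of radius at most $n$.

\begin{prop}\label{lower}
We have $K(n)\lesssim_a\kappa_z(n)$.
\end{prop}

\begin{proof}
Let $n'=n-C_0$, where $C_0$ is a large integer. If $n'<0$, we use $\kappa_z(n)\gtrsim1$. Otherwise, by Lemma \ref{first}, it suffices to bound $K(n')$. Let $\phi\ge0$ be supported on $B_{n'}$, with $\|\phi\|_{(a)}\le1$. We claim that
\begin{equation}\label{block}
\langle f*\phi,g\rangle=\sum_{\gamma,\gamma'}f(\gamma)\phi(\gamma^{-1}\gamma')g(\gamma')\lesssim e^{-ab}\kappa_z(n)\|f\|_2\|g\|_2
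\end{equation}
whenever $N,b\in\mathbb N$ and $f,g\ge0$ are supported on $\Sigma_N$ and $\Sigma_{N+b}$ respectively. Applying the claim also to $\check\phi$ covers negative $b$, with the factor $e^{-a|b|}$. Summing over $N$ and $b$ then bounds the norm of right convolution by $\phi$, which equals $\|\lambda(\phi)\|$.

To prove \eqref{block}, let $l=\max\{0,N-\lfloor n'/2\rfloor\}$. A pair contributing to the sum has $(\gamma o,\gamma'o)\ge l-1$, so $\gamma(l)\approx\gamma'(l)$. Split $f$ and $g$ according to these points of $Z_l$. By Lemma \ref{combing}(1), each piece interacts with boundedly many others. We may therefore assume that $\gamma(l)$ is constant on $\operatorname{supp}f$. The diameter $D$ of $(\operatorname{supp}f)o$ is then at most $n'+C$, and we choose $C_0$ so that $D\le n$. By Lemma \ref{diameter} with $x=o$, after splitting $f$ in two, there is $h\in\Sigma_N$ such that
\[
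D-C\le|h^{-1}\gamma|\le D,\quad\text{and hence}\quad(ho,\gamma o)\approx N-D/2,\qquad\text{for }\gamma\in\operatorname{supp}f.
\]
Let $L$ be a large constant. Write $g=g'+g''$, where $g'$ is the restriction of $g$ to the set $\{\gamma':(ho,\gamma'o)\le N-D/2+L\}$.

On the support of $g'$ we have $|h^{-1}\gamma'|\ge D+b-2L$. Lemma \ref{radius}, applied to $\lambda(h^{-1})f$, gives
\[
\langle f*\phi,g'\rangle\lesssim e^{-a(D+b)}\|(\lambda(h^{-1})f)*\phi\|_{(a)}\|g\|_2\lesssim e^{-ab}\kappa_z(n)\|f\|_2\|g\|_2.
\]

For $\gamma\in\operatorname{supp}f$ and $\gamma'\in\operatorname{supp}g''$, \eqref{isosceles} gives $(\gamma o,\gamma'o)\approx N-D/2$, that is, $|\gamma^{-1}\gamma'|\approx D+b$. So in $\langle f*\phi,g''\rangle$ we may replace $\phi$ by its restriction $\phi'$ to boundedly many $\Sigma_k$ with $k\le n$. Lemma \ref{radius}, this time applied to $\phi'$, gives
\[
\langle f*\phi',g''\rangle\le e^{-a(N+b)}\|f*\phi'\|_{(a)}\|g\|_2\lesssim e^{-ab}\kappa_z(n)\|f\|_2\|g\|_2.\qedhere
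\]
\end{proof}

\subsection{Shortcuts to the orbit}
For $x\in X$ let
\begin{equation}\label{defect}
\Delta(x)=|x|-d(x,\Gamma o)=\max_{g\in\Gamma}\big(2(x,go)-|g|\big).
\end{equation}
This function is non-negative and $2$-Lipschitz. It is the length saved by starting from the orbit point nearest to $x$ instead of from $o$. We sort the elements of $\Gamma$ by its value at their midpoint:
\[
\tau(u)=\big\lfloor\Delta\big(u(\lfloor|u|/2\rfloor)\big)\big\rfloor,\qquad U_t=\{u\in\Gamma:\tau(u)=t\}\quad(t\in\mathbb N).
\]
By \eqref{reverse}, $\tau(u^{-1})\approx\tau(u)$.

\begin{lemma}\label{shortcut}
If $\phi\ge0$ is supported on $U_t\cap B_n$, then $\|\lambda(\phi)\|\lesssim_ae^{-at}K(n)\|\phi\|_{(a)}$.
\end{lemma}

\begin{proof}
Let $v,w\ge0$ on $\Gamma$, and consider $\langle\phi*v,w\rangle=\sum_{u,y}\phi(u)v(u^{-1}y)w(y)$. By \eqref{flip}, the substitution $(u,y)\mapsto(u^{-1},u^{-1}y)$ changes $(uo,yo)$ into $|u|-(uo,yo)$. It is therefore enough to bound the part $\Lambda$ of the sum where $(uo,yo)\ge|u|/2$, provided we use only that $\tau(u)\ge t-C$ and $|u|\le n$ on the support of $\phi$.

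Take such a pair $(u,y)$ and let $k=\lfloor|u|/2\rfloor$. Then $y(k)\approx u(k)$, so $\Delta(y(k))\ge t-C_1$ for a fixed constant $C_1$. Let $i$ be the least index with $\Delta(y(i))\ge t-C_1$. Let $\zeta_y\in\Gamma$ be such that $\zeta_yo$ is an orbit point nearest to $y(i)$, the choice depending only on the point $y(i)$.

The element $\zeta_y$ is a function of $y$ alone. Moreover $i\le k$, so by Lemma \ref{combing}(3) it is determined by $y(k)$. For fixed $u$ there are boundedly many possibilities for $y(k)$. Hence the elements $\zeta_y$ arising from a given $u$ form a set $\mathcal Z(u)$ of bounded cardinality. Since $y(i)\approx u(i)$,
\begin{equation}\label{shorter}
|\zeta_y^{-1}u|\le d(\zeta_yo,y(i))+d(y(i),uo)\le(i-t)+(|u|-i)+C=|u|-t+C.
\end{equation}

Let $\phi_\zeta$ be the restriction of $\phi$ to $\{u:\zeta\in\mathcal Z(u)\}$, and $w_\zeta$ the restriction of $w$ to $\{y:\zeta_y=\zeta\}$. Translating $\phi_\zeta$ by $\zeta^{-1}$ does not change $\|\lambda(\phi_\zeta)\|$. So \eqref{shorter} and Lemma \ref{first} give $\|\lambda(\phi_\zeta)\|\lesssim_ae^{-at}K(n)\|\phi_\zeta\|_{(a)}$. We also have $\sum_\zeta\|\phi_\zeta\|_{(a)}^2\lesssim\|\phi\|_{(a)}^2$ and $\sum_\zeta\|w_\zeta\|_2^2\le\|w\|_2^2$. Therefore
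\[
\Lambda\le\sum_\zeta\langle\phi_\zeta*v,w_\zeta\rangle\lesssim_ae^{-at}K(n)\|\phi\|_{(a)}\|v\|_2\|w\|_2.\qedhere
\]
\end{proof}

Put $\kappa^*(n)=\max_{k\le n}\kappa_s(k)$. This number is finite because the spheres are finite.

\begin{lemma}\label{overlap}
If $\phi\ge0$ is supported on $U_t\cap B_n$, then
\[
\|\pi_s(\phi)\|\lesssim_a\big(K(n)+\sqrt{1+t}\;\kappa^*(n)\big)\|\phi\|_{(a)}.
\]
\end{lemma}

\begin{proof}
Let $L$ be a large constant. Consider the shadows
\[
O(u)=\{\xi\in\partial X:(\xi,uo)\ge\tfrac12(|u|+t)+L\},\qquad O_k=\bigcup_{u\in U_t\cap\Sigma_k}O(u).
\]
Outside $O(u)$ we have $c_u^{s-1/2}\lesssim e^{at}$. So, for $v\ge0$,
\begin{equation}\label{split}
\pi_s(\phi)v\lesssim e^{at}\pi(\phi)v+\sum_{k\le n}\one_{O_k}\,\pi_s(\phi\one_{\Sigma_k})v.
\end{equation}
By Lemmas \ref{tempered} and \ref{shortcut}, the first term has norm $\lesssim_aK(n)\|\phi\|_{(a)}\|v\|$.

We now bound the overlap of the sets $O_k$. Suppose that $u,u'\in U_t$, that $O(u)$ meets $O(u')$, and that $|u'|\ge|u|+t+2L$. Let $x=u'(\lfloor|u'|/2\rfloor)$. By \eqref{hyp} and \eqref{fellow}, $(x,uo)\ge\frac12(|u|+t)+L-C$, with $C$ independent of $L$. Then \eqref{defect} gives $\Delta(x)\ge t+2L-2C$. For large $L$ this contradicts $\tau(u')=t$.

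Hence each boundary point lies in at most $t+2L+2$ of the sets $O_k$. The squared norm of the sum in \eqref{split} is therefore at most
\[
(t+2L+2)\sum_{k\le n}\cN_s(k)^2\|\phi\one_{\Sigma_k}\|_2^2\,\|v\|^2\lesssim(1+t)\,\kappa^*(n)^2\|\phi\|_{(a)}^2\|v\|^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
By Lemma \ref{first} and Proposition \ref{lower}, it remains to show that $\kappa^*(n)\lesssim_aK(n)$. We shall bound $\kappa^*(n)^2$ by an expression in which $\kappa^*(n)$ occurs only to the first power.

Let $f\ge0$ be supported on $S_n$, with $\|f\|_2=1$. Let $J=n/2-C_0$ for a large constant $C_0$, and put $T=\sum_{j\le J}e^{-2aj}T_j$. By \eqref{decomp} and Lemmas \ref{Tj} and \ref{first},
\begin{equation}\label{tail}
e^{-an}\|\pi_s(f)\|\lesssim_a\|T\|+e^{-an}M(\lfloor n/2\rfloor)^{1/2}\lesssim\|T\|+K(n).
\end{equation}
For $v\ge0$, writing $u=\gamma^{-1}\gamma'$, we have
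\[
\|Tv\|^2\le2\sum_{\gamma,\gamma'}f(\gamma)f(\gamma')\sum_{j'\le j\le J}e^{-2a(j+j')}\int_{E_j(\gamma)\cap uE_{j'}(\gamma')}(\pi(u)v)\,v\,d\nu.
\]
Let $\eta$ be in the domain of integration. Then $\xi=\gamma\eta$ lies in $\gamma E_j(\gamma)\cap\gamma'E_{j'}(\gamma')$. By \eqref{onE} and \eqref{hyp}, $(\gamma o,\gamma'o)\ge n-j-C$. So $|u|\le2j+C$, and $|u|\le n$ if $C_0$ is large. The cocycle identity and \eqref{onE} give $c_u(\eta)=c_{\gamma'}(\xi)/c_\gamma(\xi)\asymp e^{2\alpha(j-j')}$. Hence
\[
e^{-2a(j+j')}=e^{-4aj}e^{2a(j-j')}\lesssim e^{-2a|u|}\,c_u(\eta)^{s-1/2}.
\]
For fixed $\gamma,\gamma'$ the domains of integration are disjoint. We conclude that
\begin{equation}\label{TT}
\|T\|^2\lesssim\|\pi_s(\phi)\|,\qquad\text{where }\ \phi(u)=\one_{B_n}(u)\,e^{-2a|u|}\sum_\gamma f(\gamma)f(\gamma u).
\end{equation}

The last sum equals $\langle\lambda(u)\check f,\check f\rangle$. So, for $\phi_t=\phi\one_{U_t}$, Lemma \ref{shortcut} gives
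\[
\|\phi_t\|_{(a)}^2=\langle\lambda(\phi_t)\check f,\check f\rangle\lesssim_ae^{-at}K(n)\|\phi_t\|_{(a)}.
\]
Thus $\|\phi_t\|_{(a)}\lesssim_ae^{-at}K(n)$. Apply Lemma \ref{overlap} to each $\phi_t$ and sum over $t$. With \eqref{tail} and \eqref{TT}, this yields
\[
\kappa_s(n)^2\lesssim_aK(n)^2+K(n)\,\kappa^*(n).
\]
The right side is non-decreasing in $n$, so it also bounds $\kappa^*(n)^2$. Solving this quadratic inequality gives $\kappa^*(n)\lesssim_aK(n)$. \qed

\subsection{Proof of Corollary \ref{threshold}}
Let $A(n)=\sup_H\#(H\cap B_n)$, with $H$ amenable. For such $H$ we have $\|\lambda(\one_{H\cap B_n})\|=\#(H\cap B_n)$. So \eqref{regular} gives $A(n)\lesssim(1+n)^4M(n/2)$.

For the converse we use the theorem of Breuillard, Green and Tao \cite[Theorem 1.6]{BGT}: if $F$ is a finite symmetric set containing the identity and $F^2$ is covered by $Q$ left translates of $F$, then $F$ is covered by $O_Q(1)$ left cosets of a finite-by-nilpotent subgroup $H$. By Lemma \ref{count} it applies to $F_x$, with $Q=Q(4r_0)$. It gives $\#F_x\lesssim\#(H\cap F_x^2)$, and so $M(j)\lesssim A(2j+4r_0)$.

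Thus $\am=\limsup_j\frac1{2j}\log M(j)$. The formula for the growth rate now follows from Theorem \ref{thmA}, and shows that \eqref{boyer} fails if $2a<\am$. If $2a>\am$, then $\sum_je^{-2aj}M(j)^{1/2}$ converges, and Theorem \ref{thmA} gives \eqref{boyer}. Finally, for $a>0$, \eqref{boyer} says that $\kappa_z$ is bounded. By Theorem \ref{thmB} this holds if and only if $K$ is bounded. \qed

\section{Counting in the cusps}\label{sec7}

A horoball centered at $\xi\in\partial X$ is a set lying between two superlevel sets of the Busemann function $x\mapsto2(\xi,x)-|x|$.

\begin{defi}\label{gf}
Let $P_1,\dots,P_q$ be infinite finitely generated subgroups of $\Gamma$, fixing points $\xi_1,\dots,\xi_q\in\partial X$. We say that $\Gamma$ is geometrically finite with cusp subgroups $P_i$ if, for every $r$, there are $P_i$-invariant horoballs $\cH_i$ centered at $\xi_i$ with the following properties. The translates $g\cH_i$, for $g\in\Gamma/P_i$ and $1\le i\le q$, avoid $o$ and are pairwise at distance at least $r$. The part of $\cC$ outside them stays at bounded distance from $\Gamma o$.
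\end{defi}

This includes the geometrically finite groups with parabolic elements acting on Hadamard manifolds of pinched negative curvature \cite{Bow}. Put $\Pi(k)=\sum_i\#(P_i\cap B_k)$.

\begin{lemma}\label{cusp}
The groups $P_i$ are amenable, and $M(k/2)\asymp\Pi(k)$. There is $\epsilon>0$ such that $\Pi(k)\lesssim e^{-\epsilon(n-k)}\Pi(n)$ for $k\le n$.
\end{lemma}

\begin{proof}
Let $P=P_i$ and $\xi=\xi_i$. Since $P$ preserves a horoball, $(\xi,po)\approx|p|/2$ for $p\in P$. By \eqref{merge}, $p\cdot\xi(j)\approx\xi(j)$ whenever $|p|\le2j$. Also $\xi(j)\approx p'(j)$ for any sufficiently long $p'\in P$. Lemma \ref{count} then gives $\Pi(2j)\lesssim M(j)$. A product of two elements of $P\cap B_{2j}$ also moves $\xi(j)$ a bounded distance, so
\begin{equation}\label{ultra}
|pp'|\le\max\{|p|,|p'|\}+C_1\qquad(p,p'\in P).
\end{equation}

For the reverse bound, fix $r>2r_0+1+C_X$ in Definition \ref{gf}, and let $x\in\cC$ with $|x|\le j$. If $x$ is in none of the horoballs, then $\#F_x\lesssim1$. If $x$ is in a horoball $\cH$, then $F_x$ stabilizes $\cH$, because $r>2r_0$. Follow the rough geodesic from $o$ to $x$ in steps of length at most $1+C_X$. The last point outside $\cH$ is in no horoball, so it is at bounded distance from some $go$. Then $d(go,x)\le j+C$, and $g^{-1}\cH$ is one of the finitely many horoballs meeting a fixed ball. The set $g^{-1}F_xg$ stabilizes $g^{-1}\cH$ and lies in $B_{2j+C}$. Hence $M(j)\lesssim\Pi(2j+C')$ for a constant $C'$. As $M(t+1)\lesssim M(t)$, we obtain $M(k/2)\asymp\Pi(k)$.

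In particular $\Pi$ grows at most exponentially. By \eqref{ultra}, a product of $2^l$ generators of $P$ lies in $B_{C+lC_1}$. So $P$ has polynomial word growth, and is amenable.

Finally, $P$ is infinite and finitely generated, so for each $k$ it contains an element $p$ with $k+C_1<|p|\le k+C$. By \eqref{ultra}, the sets $P\cap B_k$ and $p(P\cap B_k)$ are disjoint and lie in $B_{k+L}$, where $L=C+C_1$. So $\Pi(k+L)\ge2\Pi(k)$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose first that $a\le\epsilon/4$. By Lemma \ref{cusp} and summation of geometric series, both sides of Theorem \ref{thmA} are comparable to $\Pi(n)^{1/2}$, and so is the expression in Theorem \ref{thmC}.

If $\epsilon/4\le a\le a_1$, then \eqref{explicit}, Lemma \ref{cusp} and \eqref{folner} give
\[
\cP_a(n)\lesssim\sum_{j\le n/2}e^{-4aj}\Pi(2j)\lesssim\sum_i\sum_{p\in P_i\cap B_n}e^{-2a|p|}\le q\,\cP_a(n),
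\]
and Theorem \ref{thmB} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lattices}]
Here $\alpha$ is the volume entropy of $X$. A cusp subgroup of a lattice acts cocompactly on horospheres, with covolume proportional to $e^{-\alpha j}$ at depth $j$. So $M(j)\asymp e^{\alpha j}$ and $\Pi(k)\asymp e^{\alpha k/2}$, and Theorem \ref{thmC} gives the three cases.

For any discrete group, $F_xo$ lies in the ball of radius $|x|+2r_0$ about $x$. Comparing volumes gives $M(j)\lesssim e^{\alpha j}$. The upper bounds follow from Theorem \ref{thmB} if $a>0$, and from Theorem \ref{thmA} if $a=0$.
\end{proof}

\section{A remark about amenable subgroups}\label{sec8}

By Corollary \ref{threshold}, amenable subgroups determine the exponential growth rate of $\cN_z$. They do not always account for its exact order.

\begin{prop}\label{example}
There is a non-elementary discrete group of automorphisms of a tree of degree at most $6$ such that, for $a=\frac14\log2$,
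\[
\sup_{H\text{ amenable}}\ \sum_{h\in H}e^{-2a|h|}<\infty\qquad\text{and}\qquad\cN_z(n)\asymp\sqrt{1+n}\;e^{an}.
\]
\end{prop}

\begin{proof}
Let $V$ be the vector space over $\mathbb Z/2$ with basis $(t_i)_{i\ge1}$, and let $G_j=\langle t_i:j<i\le2j\rangle$ for $j\ge0$. Let $\Gamma$ be the fundamental group of the ray of groups with vertex groups $G_j$ and edge groups $G_j\cap G_{j+1}$. Its Bass--Serre tree $X$ has degree at most $6$, and the action is proper. The group is non-elementary because it contains $G_1*G_2$.

Let $o=x_0,x_1,\dots$ be the fundamental ray, and say that the vertices of $\Gamma x_j$ have height $j$. The natural homomorphism $\rho:\Gamma\to V$ maps the stabilizer of a vertex of height $j$ isomorphically onto $G_j$. In particular $M(j)\lesssim2^j$, so $\cP_a(n)\lesssim1+n$ by \eqref{explicit}.

\emph{Amenable subgroups.} Let $y$ be a vertex of height $J$, with stabilizer $\Gamma_y$. An element $h\in\Gamma_y$ with $|h|=2k$ fixes a vertex at distance $k$ from $o$. So $\rho(h)\in G_J\cap\langle t_i:i\le2k\rangle$, and
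\[
\sum_{h\in\Gamma_y}e^{-2a|h|}\le\sum_{k\ge0}2^{\min\{J,\,(2k-J)_+\}-k}\le6.
\]
An amenable subgroup of a discrete group of tree automorphisms without inversions either preserves a line or is an increasing union of subgroups fixing vertices. Applying $\rho$ shows that a non-trivial element fixes only vertices of bounded height. So in the second case the subgroup is finite and lies in some $\Gamma_y$. If $H$ preserves a line, let $y$ be the projection of $o$ to that line. Then $\#\Gamma_y\le2^{|y|}$, and $|h|=2|y|+d(y,hy)$ for $h\in H\setminus\Gamma_y$. These elements contribute at most $2\sum_{m\ge1}2^{-m/2}$.

\emph{The lower bound for $\cP_a(n)$.} Let $A_j=\{\gamma:d(\gamma o,x_j)=j\}$ and $\psi_j=\one_{A_j^{-1}}*\one_{A_j}/\#A_j$. This is a coefficient of $\lambda$ associated with a unit vector, and it is supported on $B_{2j}$. Since $G_jA_j=A_j$,
\[
\|\psi_j\|_2^2=\|\one_{A_j}*\one_{A_j^{-1}}\|_2^2/(\#A_j)^2\ge\#G_j=2^j.
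\]
Let $j\le l=\lfloor n/2\rfloor$. For $\gamma\in A_l$, the geodesic from $x_l$ to $\gamma o$ has exactly one vertex of height $j$. Sorting by this vertex writes $A_l$ as a disjoint union of left translates of $A_j$. So $\psi_l\ge\psi_j$, and
\[
\cP_a(n)\ge\sum_{u\in B_{2l}}\psi_l(u)^2\,2^{-|u|/2}\ge\frac12\sum_{j=0}^l2^{-j}\sum_{u\in B_{2j}}\psi_l(u)^2\ge\frac{l+1}2.
\]
Theorem \ref{thmB} completes the proof.
\end{proof}

\end{document}
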